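\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathcal{C}_{D}}

\begin{document}
\title{Minimal quotients give a short proof of the Izeki--Karlsson fixed point theorem for finite-dimensional CAT(0)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Izeki and Karlsson proved that a finitely generated Liouville group whose finite-dimensional linear representations all have finite image fixes a point in every finite-dimensional complete CAT(0)-space on which it acts. We give a short proof that needs only the first properties of CAT(0)-spaces. It also yields the extension to amenable groups due to Hou, Izeki, Ji, Karlsson and Wu, with the sharp bound on the dimension. The main step makes the action minimal by decreasing the metric as far as possible. A single average of horofunctions then produces an action on a Euclidean space.
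\end{abstract}

\section{Introduction}

Infinite finitely generated torsion groups, whose existence was the subject of Burnside's problem, are hard to reconcile with nonpositive curvature in finite dimensions. They are never linear over $\R$ \cite{S11}, and they fix a point whenever they act on a tree \cite{Se80} or on a finite-dimensional CAT(0) cube complex \cite{Sa95}. Norin, Osajda and Przytycki \cite{NOP22} conjectured the same for all finite-dimensional CAT(0) complexes, and proved it in dimension two under mild hypotheses.

Izeki and Karlsson confirmed the conjecture for a class of groups that includes those of subexponential growth. They call a finitely generated group $\Gamma$ \emph{weakly Liouville} if some symmetric probability measure $\mu$, with finite support generating $\Gamma$, has zero drift, that is,
\[
\frac{1}{n}\sum_{g\in\Gamma}\Vert g\Vert\,\mu^{*n}(g)\longrightarrow 0,
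\]
where $\Vert g\Vert$ is the word length. Such groups are amenable (see the appendix). All actions on metric spaces below are by isometries. The purpose of this note is to give a simple proof of their main result:

\begin{thm}[\cite{IK26}]\label{thm:main}
Let $\Gamma$ be a finitely generated weakly Liouville group, and suppose that for all $N$ every homomorphism $\Gamma\to GL_{N}(\R)$ has finite image. Then every action of $\Gamma$ on a complete CAT(0)-space of finite dimension has a global fixed point.
\end{thm}

We deduce it from a stronger statement, which is due to Hou, Izeki, Ji, Karlsson and Wu and which we prove in full:

\begin{thm}[{\cite[Theorem 1.4]{HIJKW26}}]\label{thm:amenable}
If a finitely generated amenable group acts without a global fixed point on a complete CAT(0)-space of dimension at most $D<\infty$, then it also acts without a global fixed point on a Euclidean space of dimension at most $D$.
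\end{thm}

The applications to torsion groups and simple groups follow as in these two papers. The next statement covers, for instance, Grigorchuk's torsion groups of intermediate growth.

\begin{cor}\label{cor:torsion}
A finitely generated amenable group which is torsion or simple has a global fixed point in every finite-dimensional complete CAT(0)-space on which it acts.
\end{cor}

Both earlier proofs depend on a substantial theorem about invariant flats. The one in \cite{IK26} constructs an equivariant harmonic map, modifies the random walk, and then follows Izeki's analysis of actions with zero drift \cite{Iz23}. The paper \cite{HIJKW26} removes fixed points at infinity by an induction on the dimension. For amenable groups it relies on the work of Caprace and Lytchak, by which such a group preserves a flat or fixes a point at infinity \cite[Theorem 1.6]{CL10}. That theorem in turn uses Helly's and Jung's theorems for CAT(0)-spaces, gradient flows of convex functions, a case of the Karlsson--Margulis theorem \cite{KM99}, and the structure theory of affine functions of Lytchak and Schroeder \cite{LS07}.

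Our proof uses none of these results, and it involves neither the visual boundary nor an invariant flat. The new step is Proposition \ref{prop:minimal}. An action need not have a minimal invariant closed convex \emph{subset}, and this is why fixed points at infinity appear. But if the displacement is bounded away from zero, then Zorn's lemma gives a minimal \emph{quotient} with the same bound. On this quotient every invariant continuous convex function is constant. We apply this to the average of the horofunctions and obtain an equivariant affine map to a Hilbert space. Two short lemmas, proved from the definition of dimension, show that its image is finite-dimensional and is not a point.

The other ideas have known sources. The rescaling in Lemma \ref{lem:rescale} is the device of Shalom \cite[Lemma 6.3]{Sh00} and Bourdon \cite{Bo12} that is also the first step of \cite{IK26}, and Lemma \ref{lem:ultra} is Lytchak's \cite[Lemma 11.1]{Ly05}; both are reproved here. Limits of CAT(0) pseudometrics were used by Korevaar and Schoen \cite{KS97}. Averaging Busemann functions in order to show that they are affine is the idea of Adams and Ballmann \cite{AB98}. Our compact space of horofunctions is the one used for non-proper spaces in \cite[\S4]{CL10}, where the counterpart of Lemma \ref{lem:nonzero} is a splitting result based on \cite{LS07}.

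\section{Ultralimits, dimension and horofunctions}

We use the following basic facts, see \cite[Ch.~II.1--II.2]{BH99} or \cite{St03}. A complete metric space $X$ is CAT(0) if and only if for any $x,y\in X$ there is a point $m$, their midpoint, such that
\begin{equation}\label{eq:CN}
d(z,m)^{2}\leq\tfrac12 d(z,x)^{2}+\tfrac12 d(z,y)^{2}-\tfrac14 d(x,y)^{2}\qquad\text{for all }z\in X.
\end{equation}
In such a space geodesics are unique and depend continuously on their endpoints, and the functions $d(p,\cdot)$ are convex. The nearest point projection $\pi$ onto a nonempty closed convex set $C$ is well defined and $1$-Lipschitz, and it satisfies
\begin{equation}\label{eq:proj}
d(z,c)^{2}\geq d(z,\pi z)^{2}+d(\pi z,c)^{2}\qquad\text{for all }z\in X,\ c\in C.
\end{equation}

Dimension is meant in Kleiner's sense \cite{Kl99}, with the same definition as in \cite{IK26}. Let $x_{0},\dots,x_{n}\in X$. For $\alpha$ in the standard simplex $\Delta_{n}$, the \emph{barycenter} $\sigma(\alpha)$ is the unique point where $\sum_{j}\alpha_{j}d(x_{j},\cdot)^{2}$ is minimal. The space $X$ has \emph{dimension at most $D$} if $\sigma(\Delta_{n})=\sigma(\partial\Delta_{n})$ for all $n>D$ and all $x_{0},\dots,x_{n}$. Let $\CD$ be the class of nonempty complete CAT(0)-spaces of dimension at most $D$. By \eqref{eq:proj}, a closed convex set containing the $x_{j}$ contains their barycenters. Hence $\CD$ is closed under passing to nonempty closed convex subsets. It is also closed under rescaling.

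Let $\omega$ be an ultrafilter on an arbitrary set $I$, and let $(X_{i},o_{i})_{i\in I}$ be pointed metric spaces. Their \emph{ultralimit} consists of the families $(x_{i})$ with $d(x_{i},o_{i})$ bounded. The distance is $\lim_{\omega}d(x_{i},y_{i})$, and families at distance zero are identified. If all $(X_{i},o_{i})$ equal $(X,o)$, we denote the ultralimit by $X^{\omega}$.

\begin{lem}\label{lem:ultra}
An ultralimit of spaces in $\CD$ is in $\CD$.
\end{lem}

\begin{proof}
A sequence with $d(x^{k},x^{k+1})<2^{-k}$ has representatives, chosen one after another, which satisfy these inequalities in every coordinate. It converges to their coordinatewise limit, so the ultralimit is complete. Inequality \eqref{eq:CN} passes to the limit.

Let $n>D$ and $\alpha\in\Delta_{n}$. Let $\sigma$ be the barycenter map of $n+1$ points in the ultralimit, and $\sigma_{i}$ that of their representatives in $X_{i}$. Then $z_{i}:=\sigma_{i}(\alpha)$ equals $\sigma_{i}(\beta_{i})$ for some $\beta_{i}\in\partial\Delta_{n}$. The family $z=(z_{i})$ is bounded because balls are convex. Both minimizing properties of $z_{i}$ pass to the limit, so $\sigma(\alpha)=z=\sigma(\beta)$ with $\beta=\lim_{\omega}\beta_{i}\in\partial\Delta_{n}$.
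\end{proof}

A map from $X$ to a real Hilbert space is \emph{affine} if it is affine along every geodesic.

\begin{lem}\label{lem:affine}
Let $X\in\CD$ and let $\Phi$ be a continuous affine map from $X$ to a Hilbert space $V$. Then the affine span of $\Phi(X)$ has dimension at most $D$.
\end{lem}

\begin{proof}
We argue as in a standard proof of Jensen's inequality, cf.\ \cite{St03}. The graph of $\Phi$ is closed and convex in the CAT(0)-space $X\times V$, so it contains the barycenters of its points. Barycenters in a product are computed in each factor separately. Thus $\Phi(\sigma(\alpha))=\sum_{j}\alpha_{j}\Phi(x_{j})$ for any $x_{0},\dots,x_{D+1}\in X$. If the points $\Phi(x_{j})$ were affinely independent, then $\sigma$ would be injective on $\Delta_{D+1}$, contrary to $X\in\CD$.
\end{proof}

Fix $o\in X$ and put $h_{p}(x)=d(p,x)-d(p,o)$. The space $H(X)$ of \emph{horofunctions} is the closure of $\{h_{p}:p\in X\}$ in the topology of pointwise convergence. It is compact by Tychonoff's theorem. Its elements are convex and $1$-Lipschitz, and they vanish at $o$. For an infinite-dimensional Hilbert space it contains the zero function. We show that this cannot happen in finite dimension, because the geodesics running towards such a horofunction would sweep out an extra dimension.

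\begin{lem}\label{lem:nonzero}
If $X\in\CD$ has more than one point, then $0\notin H(X)$.
\end{lem}

\begin{proof}
Suppose that $h_{p_{i}}\to0$ pointwise along an ultrafilter $\omega$. Then $R=\lim_{\omega}d(p_{i},x)$ does not depend on $x$. Taking $z=p_{i}$ and $x\neq y$ in \eqref{eq:CN} shows that $R=\infty$. For $x\in X$ and $t\in[0,1]$, let $x_{t}\in X^{\omega}$ be represented by the points of $[x,p_{i}]$ at distance $t$ from $x$, which exist for $\omega$-almost all $i$. We claim that
\begin{equation}\label{eq:product}
d(x_{t},y_{u})^{2}=d(x,y)^{2}+(t-u)^{2}.
\end{equation}
Put $a_{i}=d(p_{i},x)$ and $b_{i}=d(p_{i},y)$, so that $a_{i},b_{i}\to\infty$ and $a_{i}-b_{i}\to0$. The law of cosines in the comparison triangle of $p_{i},x,y$ gives
\[
d(x_{t},y_{u})^{2}\leq\lim_{\omega}\Big[(a_{i}-t-b_{i}+u)^{2}+\frac{(a_{i}-t)(b_{i}-u)}{a_{i}b_{i}}\big(d(x,y)^{2}-(a_{i}-b_{i})^{2}\big)\Big],
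\]
which is the inequality $\leq$ in \eqref{eq:product}.

The function $(z_{i})\mapsto\lim_{\omega}h_{p_{i}}(z_{i})$ is $1$-Lipschitz on $X^{\omega}$ and equals $-t$ on $X_{t}=\{x_{t}:x\in X\}$. As $d(y_{t},y_{u})=|t-u|$, it follows that $y_{t}$ is a point of $X_{t}$ nearest to $y_{u}$. In particular the projection onto the closed convex set $X_{0}=X$ sends $y_{t}$ to $y$, so that $d(x_{t},y_{t})\geq d(x,y)$. Thus each $X_{t}$ is an isometric copy of $X$, and hence is closed and convex. Now \eqref{eq:proj}, with $C=X_{t}$, $z=y_{u}$ and $c=x_{t}$, is the inequality $\geq$ in \eqref{eq:product}.

So $X\times[0,1]$ embeds isometrically in $X^{\omega}$. If $X\times[0,1]^{k}$ embeds in some $Z\in\CD$, then $X^{\omega}\times[0,1]^{k}$, and with it $X\times[0,1]^{k+1}$, embeds in $Z^{\omega}\in\CD$. By induction the Euclidean cube $[0,1]^{D+1}$ is a closed convex subset of a space in $\CD$. This is absurd, since the cube contains $D+2$ affinely independent points.
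\end{proof}

\section{Existence of minimal actions when passing to quotients}

Let $\Gamma$ be any group with a finite generating set $S$. For an action of $\Gamma$ on a metric space we write $\delta(x)=\max_{s\in S}d(x,sx)$. This function is continuous, and its zeros are the global fixed points.

\begin{lem}\label{lem:rescale}
If $\Gamma$ acts on $Y\in\CD$ without a global fixed point, then it acts on some space in $\CD$ with $\delta\geq1$ everywhere.
\end{lem}

\begin{proof}
For each integer $n\geq1$ there is $o_{n}\in Y$ such that $\delta\geq\delta(o_{n})/2$ on the ball of radius $n\delta(o_{n})$ around $o_{n}$. Otherwise we could choose successively points $y_{k}$ with $d(y_{k},y_{k+1})\leq n\delta(y_{k})$ and $\delta(y_{k+1})<\delta(y_{k})/2$, and they would converge to a fixed point. After multiplying the metric by $2/\delta(o_{n})$, we have $\delta(o_{n})=2$ and $\delta\geq1$ on the ball of radius $2n$ around $o_{n}$. Take the ultralimit of these pointed spaces along a non-principal ultrafilter. By the first property $\Gamma$ acts on it, and by the second $\delta\geq1$ everywhere. It lies in $\CD$ by Lemma \ref{lem:ultra}.
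\end{proof}

An action on $X$ is \emph{minimal} if $X$ is the only nonempty invariant closed convex subset. In that case \emph{every invariant continuous convex function on $X$ is constant}, since each of its nonempty sublevel sets must be all of $X$.

\begin{prop}\label{prop:minimal}
If $\Gamma$ acts on a space in $\CD$ without a global fixed point, then it has a minimal action without a global fixed point on some $X\in\CD$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rescale} we may start from an action on $(Y,d)\in\CD$ with $\delta\geq1$. For a $\Gamma$-invariant pseudometric $\rho\leq d$ on the set $Y$, let $Y_{\rho}$ be the completion of the associated metric space. The group acts on $Y_{\rho}$. Call $\rho$ \emph{admissible} if
\[
Y_{\rho}\in\CD\qquad\text{and}\qquad\max_{s\in S}\rho(y,sy)\geq1\quad\text{for all }y\in Y.
\]
The metric $d$ is admissible.

We claim that the infimum $\rho$ of a nonempty chain $(\rho_{i})_{i\in I}$ of admissible pseudometrics is admissible. Choose an ultrafilter $\omega$ on $I$ containing all the sets $\{j:\rho_{j}\leq\rho_{i}\}$. Then $\rho=\lim_{\omega}\rho_{i}$. So $\rho$ is an invariant pseudometric, and it satisfies the second condition because $S$ is finite. Fix $o\in Y$ and let $W\in\CD$ be the ultralimit of the spaces $(Y_{\rho_{i}},o)$. The constant families give an isometric embedding of $Y_{\rho}$ onto a closed subset of $W$, and it suffices to show that this subset is convex.

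Let $x,y\in Y$ and $\varepsilon>0$, and put $r=\rho(x,y)/2$. Choose $i$ with $\rho_{i}(x,y)<2r+\varepsilon$. Approximating the midpoint of $x$ and $y$ in $Y_{\rho_{i}}$, we find $z\in Y$ within $r+\varepsilon$ of both points for $\rho_{i}$, and therefore also for $\rho$. By \eqref{eq:CN}, the midpoint $m$ of $x$ and $y$ in $W$ satisfies $d(z,m)^{2}\leq(r+\varepsilon)^{2}-r^{2}$. Since $\varepsilon$ is arbitrary, $m\in Y_{\rho}$. By continuity the closed set $Y_{\rho}$ contains the midpoint of any two of its points, so it is convex. This proves the claim.

By Zorn's lemma there is a minimal admissible pseudometric $\rho$. Put $X=Y_{\rho}$. By density $\delta\geq1$ on $X$, so there is no fixed point. Let $C\subset X$ be nonempty, invariant, closed and convex. The projection $\pi:X\to C$ is equivariant, $1$-Lipschitz and onto. Hence
\[
\rho'(x,y)=d_{X}(\pi x,\pi y)
\]
is an invariant pseudometric on $Y$ with $\rho'\leq\rho$, and $Y_{\rho'}$ is equivariantly isometric to $C$. So $\rho'$ is admissible, which forces $\rho'=\rho$. Thus $\pi$ preserves distances on a dense subset of $X$, hence on all of $X$. Since $\pi(\pi x)=\pi x$, we get $\pi x=x$ for every $x$, that is, $C=X$.
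\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
By Proposition \ref{prop:minimal} the group $\Gamma$ acts minimally and without a fixed point on some $X\in\CD$. In particular $X$ is not a point, and $D\geq1$. The group acts by homeomorphisms on the compact space $H=H(X)$, extending $gh_{p}=h_{gp}$, by the rule
\begin{equation}\label{eq:action}
h(gx)=(g^{-1}h)(x)+h(go).
\end{equation}
By amenability there is an invariant Borel probability measure $\nu$ on $H$. The function
\[
f(x)=\int_{H}h(x)\,d\nu(h)
\]
is convex and $1$-Lipschitz. Integrating \eqref{eq:action} gives $f(gx)=f(x)+f(go)$, so $g\mapsto f(go)$ is a homomorphism $\Gamma\to\R$. If it is nonzero, then $\Gamma$ acts on $\R$ by translations without a fixed point, and we are done. Otherwise $f$ is invariant, and hence constant by minimality.

Consider now the $1$-Lipschitz map
\[
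\Phi:X\to L^{2}(H,\nu),\qquad\Phi(x)(h)=h(x).
\]
By \eqref{eq:action}, the formula $(gv)(h)=v(g^{-1}h)+h(go)$ defines an action on $L^{2}(H,\nu)$ by affine isometries, and $\Phi$ is equivariant. For a geodesic $c:[0,1]\to X$ and $t\in[0,1]$, the function
\[
h\longmapsto(1-t)\,h(c(0))+t\,h(c(1))-h(c(t))
\]
is nonnegative, and its integral is zero because $f$ is constant. So it vanishes almost everywhere, which says that $\Phi$ is affine. By Lemma \ref{lem:affine} the affine span $E$ of $\Phi(X)$ is a Euclidean space of dimension at most $D$, and it is $\Gamma$-invariant.

It remains to see that $\Gamma$ fixes no point of $E$. By Lemma \ref{lem:nonzero} the open sets $\{h:h(x)\neq0\}$, $x\in X$, cover $H$. By compactness one of them has positive measure. For this $x$ we have $\Phi(x)\neq0=\Phi(o)$, so $\Phi(X)$ contains a nondegenerate segment. If $v\in E$ were fixed, then the invariant continuous convex function $\Vert\Phi(\cdot)-v\Vert$ would be constant on $X$. This is impossible, since a Euclidean sphere contains no such segment.
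\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:torsion}]
In both statements $\Gamma$ is amenable. Suppose that it acts on a finite-dimensional complete CAT(0)-space without a fixed point. By Theorem \ref{thm:amenable} it acts without a fixed point on some $\R^{k}$. The resulting homomorphism $\Gamma\to\mathrm{Isom}(\R^{k})\subset GL_{k+1}(\R)$ has infinite image, since a finite group fixes the centroid of an orbit. This proves Theorem \ref{thm:main}. An infinite finitely generated subgroup of $GL_{k+1}(\R)$ is not torsion by Schur's theorem \cite{S11}. It is not simple either, being residually finite by Mal'cev's theorem \cite{Ma40}. This proves the corollary.
\end{proof}

\begin{rem}
Quotients cannot be replaced by subspaces in the proof of Proposition \ref{prop:minimal}. Let the generator of $\mathbb{Z}$ act on $\mathbb{H}^{2}\times\R$ by a parabolic isometry of the hyperbolic plane and the unit translation of the line. Then $\delta$ is an invariant convex function whose infimum $1$ is not attained. By projection it has the same infimum on every nonempty invariant closed convex subset, so no such subset is minimal. On the other hand, the pseudometric pulled back from the factor $\R$ is admissible, and the action on this quotient is minimal.
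\end{rem}

\section*{Appendix: zero drift implies amenability}

We recall the standard argument. Let $\mu$ be a symmetric probability measure whose finite support $S$ generates a nonamenable group $\Gamma$. By Kesten's theorem \cite{Ke59}, convolution by $\mu$ has norm $r<1$ on $\ell^{2}(\Gamma)$, so $\mu^{*n}(g)\leq r^{n}$ for all $g$. The ball of radius $\varepsilon n$ in the word metric of $S$ therefore has $\mu^{*n}$-measure at most $(|S|+1)^{\varepsilon n}r^{n}$. For small $\varepsilon>0$ this tends to zero, and the drift is at least $\varepsilon$.

\begin{thebibliography}{HIJKW26}

\bibitem[AB98]{AB98} Adams, Scot; Ballmann, Werner, Amenable isometry groups of Hadamard spaces. Math. Ann. 312 (1998), 183--195.

\bibitem[Bo12]{Bo12} Bourdon, Marc, Un th\'eor\`eme de point fixe sur les espaces $L^{p}$. Publ. Mat. 56 (2012), 375--392.

\bibitem[BH99]{BH99} Bridson, Martin R.; Haefliger, Andr\'e, Metric spaces of non-positive curvature. Grundlehren Math. Wiss. 319, Springer, Berlin, 1999.

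\bibitem[CL10]{CL10} Caprace, Pierre-Emmanuel; Lytchak, Alexander, At infinity of finite-dimensional CAT(0) spaces. Math. Ann. 346 (2010), 1--21.

\bibitem[HIJKW26]{HIJKW26} Hou, Jiankun; Izeki, Hiroyasu; Ji, Ran; Karlsson, Anders; Wu, Yunhui, Torsion subgroups and fixed-point rigidity in CAT(0) geometry. Preprint 2026, arXiv:2603.26158.

\bibitem[Iz23]{Iz23} Izeki, Hiroyasu, Isometric group actions with vanishing rate of escape on CAT(0) spaces. Geom. Funct. Anal. 33 (2023), 170--244.

\bibitem[IK26]{IK26} Izeki, Hiroyasu; Karlsson, Anders, Torsion groups of subexponential growth cannot act on finite-dimensional CAT(0) spaces without a fixed point. Comment. Math. Helv. (2026), doi:10.4171/CMH/617; arXiv:2404.19273.

\bibitem[KM99]{KM99} Karlsson, Anders; Margulis, Gregory A., A multiplicative ergodic theorem and nonpositively curved spaces. Comm. Math. Phys. 208 (1999), 107--123.

\bibitem[Ke59]{Ke59} Kesten, Harry, Full Banach mean values on countable groups. Math. Scand. 7 (1959), 146--156.

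\bibitem[Kl99]{Kl99} Kleiner, Bruce, The local structure of length spaces with curvature bounded above. Math. Z. 231 (1999), 409--456.

\bibitem[KS97]{KS97} Korevaar, Nicholas J.; Schoen, Richard M., Global existence theorems for harmonic maps to non-locally compact spaces. Comm. Anal. Geom. 5 (1997), 333--387.

\bibitem[Ly05]{Ly05} Lytchak, Alexander, Rigidity of spherical buildings and joins. Geom. Funct. Anal. 15 (2005), 720--752.

\bibitem[LS07]{LS07} Lytchak, Alexander; Schroeder, Viktor, Affine functions on CAT($\kappa$)-spaces. Math. Z. 255 (2007), 231--244.

\bibitem[Ma40]{Ma40} Mal'cev, Anatoly I., On isomorphic matrix representations of infinite groups. Mat. Sbornik 8 (1940), 405--422.

\bibitem[NOP22]{NOP22} Norin, Sergey; Osajda, Damian; Przytycki, Piotr, Torsion groups do not act on 2-dimensional CAT(0) complexes. Duke Math. J. 171 (2022), 1379--1415.

\bibitem[Sa95]{Sa95} Sageev, Michah, Ends of group pairs and non-positively curved cube complexes. Proc. London Math. Soc. (3) 71 (1995), 585--617.

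\bibitem[S11]{S11} Schur, Issai, \"Uber Gruppen periodischer Substitutionen. Sitzungsber. Preuss. Akad. Wiss. (1911), 619--627.

\bibitem[Se80]{Se80} Serre, Jean-Pierre, Trees. Springer, Berlin--New York, 1980.

\bibitem[Sh00]{Sh00} Shalom, Yehuda, Rigidity of commensurators and irreducible lattices. Invent. Math. 141 (2000), 1--54.

\bibitem[St03]{St03} Sturm, Karl-Theodor, Probability measures on metric spaces of nonpositive curvature. Contemp. Math. 338, Amer. Math. Soc., Providence, RI, 2003, 357--390.

\end{thebibliography}
\end{document}
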